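\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Forb}{\mathrm{Forb}}
\newcommand{\ol}{\overline}

\title{Unique factorization of Ramsey classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{Ramsey} for a tuple $(G_1,\dots,G_q)$ if every $q$-coloring of its edges has, for some $k$, a copy of $G_k$ in color $k$. Two tuples are \emph{Ramsey equivalent} if they have the same Ramsey graphs. Graham, {\L}uczak, R\"odl and Ruci\'nski showed that equivalent tuples of cliques agree up to order. Liu extended this to graphs in which no vertex cut induces a bipartite subgraph. On the other hand, there are different equivalent pairs of connected graphs that involve a tree.

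We prove that equivalent tuples of $2$-connected graphs agree up to order. We also prove that a tuple of connected triangle-free graphs with cycles, for instance bipartite ones, is equivalent to no other tuple of connected graphs with cycles. For arbitrary connected graphs with cycles, the Ramsey graphs determine the number of colors. These results remain true when a finite family of graphs is forbidden in each color.
\end{abstract}

\section{Introduction}

We write $\Gamma\to(G_1,\dots,G_q)$ if every coloring of the edges of $\Gamma$ with colors $1,\dots,q$ has, for some $k$, a copy of $G_k$ in color $k$. These graphs $\Gamma$ form the \emph{Ramsey class} of the tuple. Two tuples, possibly of different lengths, are \emph{Ramsey equivalent} if their Ramsey classes coincide.

Fox, Grinshpun, Liebenau, Person and Szab\'o~\cite{FGLPS} asked whether $(G,G)$ and $(H,H)$ can be equivalent for non-isomorphic connected graphs $G$ and $H$. Axenovich, Rollin and Ueckerdt~\cite{ARU} approached this by asking which properties of $G$ can be read off from the Ramsey class. In its general form, the problem is to recover the whole tuple, including the number of colors. Boyadzhiyska, Clemens, Gupta and Rollin~\cite{BCGR} showed that this can fail when one of the graphs is a tree. This leaves the following question.

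\begin{question}\label{que:main}
Is a tuple of connected graphs, each containing a cycle, determined up to order by its Ramsey class?
\end{question}

We answer it for $2$-connected graphs and for triangle-free graphs, in a more general setting. A \emph{family} is a finite non-empty set of connected graphs, each containing a cycle and none containing another. For a tuple of families $\bF=(\cF_1,\dots,\cF_q)$, the relation $\Gamma\to\bF$ asks for a member of $\cF_k$ in color $k$, for some $k$. Throughout the paper,
\[
\bF=(\cF_1,\dots,\cF_q)\qquad\text{and}\qquad \bF'=(\cF'_1,\dots,\cF'_r)
\]
are Ramsey equivalent tuples of families, with $q,r\ge1$.

\begin{theorem}\label{thm:two}
If all graphs occurring in $\bF$ and $\bF'$ are $2$-connected, then $\bF$ and $\bF'$ agree up to order.
\end{theorem}

The second theorem allows cut vertices and makes no assumption on $\bF'$.

\begin{theorem}\label{thm:tri}
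If each $\cF_k$ has a triangle-free member, then $\bF$ and $\bF'$ agree up to order.
\end{theorem}

Without any additional hypothesis we obtain the following.

\begin{theorem}\label{thm:gen}
We have $q=r$, and $\bF'$ can be reordered so that the following holds for every $k$.
\begin{enumerate}
\item The largest girth of a member of $\cF_k$ equals the largest girth of a member of $\cF'_k$.
\item If all members of $\cF_k$ are $2$-connected, then every member of $\cF'_k$ contains a member of $\cF_k$.
\end{enumerate}
\end{theorem}

Let $\Forb(\cF)$ be the class of graphs containing no member of $\cF$. For classes $\mathcal P$ and $\mathcal Q$, let $\mathcal P\oplus\mathcal Q$ consist of the graphs whose edges split into a member of $\mathcal P$ and a member of $\mathcal Q$. The complement of the Ramsey class of $\bF$ is $\Forb(\cF_1)\oplus\dots\oplus\Forb(\cF_q)$. So Theorem~\ref{thm:two} is a unique factorization theorem.

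\begin{corollary}\label{cor:free}
The classes $\Forb(\cF)$, where $\cF$ is a family of $2$-connected graphs, freely generate a commutative semigroup under $\oplus$.
\end{corollary}

Constant tuples give a negative answer to the question of Fox \textit{et al.}, in any number of colors, when both graphs are $2$-connected, and when both have cycles and one is triangle-free. We do not settle Question~\ref{que:main} in full. Every remaining case involves both a graph with a triangle and a graph with a cut vertex, possibly the same graph.

Section~\ref{sec:overview} discusses earlier work and the hypotheses, and outlines the method. Section~\ref{sec:lemmas} contains the tools, Section~\ref{sec:proofs} the proofs of the theorems, and Section~\ref{sec:concl} some open questions. All graphs are finite and simple.

\section{Overview and Observations}\label{sec:overview}

Most earlier work concerns constant tuples. Cliques~\cite{FGLPS}, as well as paths, stars and connected graphs on at most five vertices~\cite{ARU}, are equivalent to no other connected graph in two colors. Savery~\cite{Sav} proved that equivalent graphs have the same chromatic number. Clemens, Liebenau and Reding~\cite{CLR} separated any two $3$-connected graphs, and a recent preprint~\cite{Trees} separates any two trees. Reding and Taraz~\cite{RT} separated $\{C_3,\dots,C_\ell\}$ from its proper subfamilies. The analogous problem for vertex colorings of single graphs was solved by Axenovich and Schmitteckert~\cite{AS}.

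For general tuples, Graham, {\L}uczak, R\"odl and Ruci\'nski~\cite{GLRR} answered Question~\ref{que:main} for cliques. The closest result to ours is due to Liu~\cite{Liu}, who also treats hypergraphs. For graphs, it covers cliques and graphs in which every vertex cut spans an odd cycle. This excludes every triangle-free graph with a cycle, since there the neighborhood of a vertex is an independent cut.

For partitions of the vertex set, additive hereditary classes factor uniquely~\cite{MSV}. For partitions of the edge set they need not~\cite{BD}, and the conditions in our definition of a family are all needed.
\begin{itemize}
\item \emph{Cycles.} The pairs $(K_{1,s},K_t)$ and $(K_{1,s},K_t\cdot K_2)$ can be equivalent, where $K_t\cdot K_2$ is a clique with a pendant edge~\cite{BCGR}. By Petersen's $2$-factor theorem, $(K_{1,3},K_{1,3})$ is equivalent to $(K_{1,5})$.
\item \emph{Connectedness.} For $t\ge4$, the clique $K_t$ is equivalent in two colors to the disjoint union of $K_t$ and an edge~\cite{SZZ}.
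\item \emph{Finiteness.} Forbidding all odd cycles in each of two colors is equivalent to forbidding all $5$-critical graphs in one color. All these graphs are $2$-connected.
\end{itemize}

Our proofs build graphs together with an edge partition showing that they are not Ramsey for $\bF$. We call the parts of this partition \emph{labels}. By equivalence, such a graph also has a \emph{good coloring}, that is, an $r$-coloring with no member of $\cF'_j$ in color $j$ for any $j$. We show that the colors must reproduce the labels, up to a bijection $f$.

This plan goes back to~\cite{GLRR,Liu}, where a single Ramsey theorem makes every label monochromatic. That step is not available for graphs of low connectivity. For example, a triangle is $C_4$-free, but every Ramsey graph for the triangle contains $C_4$. We therefore force the colors in four stages. Edges of each stage are tested by nearly monochromatic copies of a forbidden graph, made of edges from earlier stages. The main work is to design tests that create no forbidden graph in any label.

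Our only deep tool is the girth Ramsey theorem of Reiher and R\"odl~\cite{RR}. For other applications of its ordered hypergraph version, and for the structure of forests of copies, see~\cite{RRS}. In the proof of Theorem~\ref{thm:tri} we hide a graph as an entire component of one label, an idea taken from~\cite{FGLPS,ARU}.

\section{Preliminary Lemmas}\label{sec:lemmas}

\subsection{Tree-sums}

Let $N$ be a subgraph of $\Gamma$. An \emph{extension} of $N$ is a path whose two ends lie in $N$ and are not adjacent in $N$, or a subdivided $K_{1,3}$ whose three ends lie in $N$. In both cases no other vertex may lie in $N$. We call $N$ \emph{convex} if it has no extension. Equivalently, $N$ is induced, and the neighbors in $N$ of each component of $\Gamma-N$ form a clique of size at most two.

An \emph{excursion over} an edge $e$ of $N$ is a path of length at least two between the ends of $e$, with no inner vertex in $N$. Suppose that $N$ is convex and contains at least three vertices of a cycle $C$. Replacing the excursions on $C$ by their edges gives a cycle of $N$, the \emph{shadow} of $C$. It is shorter than $C$ unless $C\subseteq N$.

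A graph is a \emph{tree-sum} of its \emph{pieces} $N_1,\dots,N_m$ if it is their union, and each $N_t$ meets $N_1\cup\dots\cup N_{t-1}$ in at most one vertex or in exactly two vertices that are adjacent in both graphs. This is a tree-decomposition whose adhesion sets are cliques of size at most two. Hence the pieces are convex, and gluing two tree-sums at a vertex or along an edge gives a tree-sum.

\begin{lemma}\label{lem:sum}
Let $\Gamma$ be a tree-sum.
\begin{enumerate}
\item[(a)] For every cycle $C$ and every edge $e$ of $C$, some piece contains $e$ and at least three vertices of $C$. If $C$ lies in no piece, then it has a chord.
\item[(b)] Let $E$ be a set of edges. If no cycle in a piece has exactly one edge in $E$, then no cycle of $\Gamma$ does. If every cycle in a piece has at least two edges in $E$, then every cycle of $\Gamma$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use induction on $m$. Suppose that $C$ lies neither in $N_m$ nor in the union of the earlier pieces. Then the common edge of these two graphs is a chord. It splits $C$ into two cycles, one on each side, and we continue with the one containing $e$. For (b), split a cycle along a chord and use induction on its length.
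\end{proof}

We call a piece as in (a) a \emph{next piece} for $C$ at $e$, or for the path $C-e$. A next piece for an excursion from a piece $N$ is different from $N$.

\subsection{A subgraph that tree-sums cannot create}

A \emph{chain} in $\Gamma$ is a sequence of subgraphs $A_0\subset\dots\subset A_s$, where $A_0$ is a cycle and each $A_{t+1}$ is the union of $A_t$ and an extension of $A_t$. All its terms are $2$-connected. Its \emph{code} is the sequence of their isomorphism types.

Fix a linear order of isomorphism types in which graphs with fewer edges come first. Order the codes lexicographically, with the convention that a code precedes its proper initial segments. Let $\beta(\Gamma)$ be the least code of a chain in $\Gamma$, and let $B(\Gamma)$ be its last term. Forests get the empty code, which comes last. The first term of $\beta(\Gamma)$ is a shortest cycle, and passing to a subgraph cannot decrease $\beta$.

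Fix a graph $G$ of finite girth $g$, and put $B=B(G)$. Call $N$ \emph{light} (for $G$) if $\beta(N)\ge\beta(G)$. A light graph has girth at least $g$, and it contains $B$ if and only if $\beta(N)=\beta(G)$. Every copy of $B$ in a light graph is convex, since an extension would give a smaller code.

\begin{lemma}\label{lem:light}
Let $\Delta$ be a graph, and let $\mathcal N$ be a set of light graphs $N$, each convex in $\Delta\cup N$. Suppose that every cycle of $\Delta$ of length at most $g$ lies in a member of $\mathcal N$. Then $\Delta$ is light, and every copy of $B$ in $\Delta$ lies in a member of $\mathcal N$.
\end{lemma}

\begin{proof}
Consider a chain $A_0,\dots,A_s$ in $\Delta$ whose code is at most $\beta(G)$. Then $A_0$ lies in some $N\in\mathcal N$. Suppose that $A_t\subseteq N$ but $A_{t+1}\not\subseteq N$. The extension leading to $A_{t+1}$ has a vertex outside $N$. If it is a subdivided $K_{1,3}$, its center lies in $N$ by convexity. Replacing its excursions from $N$ by their edges gives an extension of $A_t$ inside $N$ with fewer edges. So $N$ has a chain with a smaller code, although $N$ is light. Hence $A_s\subseteq N$, and the code of the chain equals $\beta(G)$.
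\end{proof}

An edge of a graph is a \emph{core edge} if it lies in a copy of $B$. A cycle is \emph{tight} if all but at most two of its edges are core edges.

\begin{lemma}\label{lem:sets}
Let $H$ be a connected graph with a cycle, and let $B=B(H)$.
\begin{enumerate}
\item[(a)] There are an independent set $I$ and a set $M$ of edges incident to $I$ such that every copy of $B$ has an edge in $M$, and every cycle has at least two edges outside $M$. If $H$ is triangle-free, we may take for $M$ all edges incident to $I$.
\item[(b)] There is an independent set $U$ such that the edges incident to $U$ form a forest, and every core edge lies on a tight cycle through a vertex of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $H$ along separating cliques of size at most two for as long as possible. This writes $H$ as a tree-sum of pieces $N_1,\dots,N_m$ without such cliques. Call a vertex of $N_t$ \emph{new} if it lies in no earlier piece. We may assume that every piece has a new vertex. The other vertices of $N_t$ lie in a common earlier piece. A component of $H-N_t$ that is adjacent to a new vertex of $N_t$ avoids all earlier pieces.

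A shortest cycle of $H$ equals its shadow in a next piece. So by Lemma~\ref{lem:light} every copy of $B$ lies in a piece. Being convex, it is the whole piece. We go through the copies $Q$ of $B$ in the order of the pieces.

(a) If $Q$ has no vertex in $I$ yet, add a new vertex of $Q$ to $I$. If $Q$ has no edge in $M$ yet, add to $M$ an edge of $Q$ that is incident to $I$ and has a new end. In the end every piece contains at most one vertex of $I$ and at most one edge of $M$. So $I$ is independent, and every cycle in a piece has two edges outside $M$. If $H$ is triangle-free, every cycle in a piece even has two edges avoiding $I$. Now apply Lemma~\ref{lem:sum}(b).

(b) Skip $Q$ if some tight cycle contains an edge of $Q$ and a vertex that is already in $U$. Otherwise add a new vertex $u$ of $Q$ to $U$, and write $Q=Q_u$. Since $Q$ is $2$-connected, $Q_u$ contains no earlier vertex of $U$. Thus $U$ is independent.

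Let $e$ be an edge of a copy $Q$. If $Q$ meets $U$, then some cycle of $Q$ passes through $e$ and $U$. Otherwise $Q$ was skipped, so a tight cycle contains an excursion from $Q$ that meets $U$. Closing this excursion by a path of $Q$ through $e$ gives the required tight cycle.

Suppose that the edges incident to $U$ contain a cycle, and let $C$ be a shortest one. Let $u_0$ be the vertex of $U$ on $C$ that was chosen first, and let $u$ be any other vertex of $U$ on $C$. We claim that both edges of $C$ at $u$ lie in $Q_u$. Otherwise $C$ passes from $u$ into a component of $H-Q_u$, which avoids $u_0$. It returns to $Q_u$ at a neighbor $y$ of $u$. Replacing this excursion by the edge $uy$ gives a shorter cycle of the same kind, a contradiction.

So all edges of $C$ except the two at $u_0$ are core edges. Then $C$ is tight and $Q_u$ should have been skipped, a contradiction.
\end{proof}

\subsection{Frames}

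A set of copies of a linear hypergraph $F$ is a \emph{forest of copies} if it can be enumerated so that each copy meets the union of the earlier ones in at most one vertex, or exactly in an edge that belongs to both. We use the main theorem of~\cite{RR} in its version for ordered hypergraphs; see also~\cite{RRS}. Copies are induced and respect the order of the vertices.

\begin{theorem}[Girth Ramsey theorem~\cite{RR}]\label{thm:RR}
For every ordered linear uniform hypergraph $F$ and all $p,\ell\ge2$, there are an ordered linear hypergraph $R$ and a system $\mathcal S$ of copies of $F$ in $R$ with the following properties. Every $p$-coloring of the edges of $R$ makes a member of $\mathcal S$ monochromatic. For every $\mathcal N\subseteq\mathcal S$ with $2\le|\mathcal N|\le\ell$, there is $\mathcal X\subseteq\mathcal S$ with $|\mathcal X|\le|\mathcal N|-2$ such that $\mathcal N\cup\mathcal X$ is a forest of copies.
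\end{theorem}

A \emph{configuration} is a graph $\Gamma$ with the following data.
\begin{itemize}
\item Each edge has a \emph{label} in $\{1,\dots,q\}$ and a \emph{stage} in $\{1,2,3,4\}$. Edges of stage $1$ are called \emph{free}.
\item The vertices are partitioned into \emph{cells}, with at most one edge between any two cells.
\item Each cell is identified with one of finitely many fixed connected graphs with labels and stages, its \emph{kind}. The \emph{sort} of a vertex consists of the kind of its cell and its position in that cell.
\end{itemize}
We write $\Gamma_k$ for the subgraph formed by the edges of label $k$, and $\ol\Gamma$ for the graph obtained by contracting the cells. In Section~\ref{sec:proofA} all cells are single vertices of one kind, so cells and sorts can be ignored there.

In each proof we fix a list of configurations called \emph{tests}. Some edges of a test are its \emph{own} edges, and some others are its \emph{slots}. A single cell, and two cells joined by an edge, always count as tests without own edges.

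A \emph{frame} is a configuration $\Gamma$ that is a union of tests, such that $\ol\Gamma$ is a tree-sum of their contractions and no edge of stage greater than $1$ is an own edge of two of them. A configuration is \emph{$n$-local} if any at most $n$ of its cells span a configuration that embeds into a frame. Embeddings preserve cells, sorts, labels and stages.

\begin{lemma}\label{lem:ramsey}
Let $S$ be a $2n$-local configuration with linearly ordered cells, and let $T_1,\dots,T_m$ be tests. Suppose that some slots and some free edges of these tests are \emph{matched}, each with a \emph{partner} edge of $S$ that has the same label, stage and sorts of ends. Suppose that the cells of each test can be ordered so that every matched edge between two cells has the same direction as its partner.

Then there is an $n$-local configuration $\Gamma$ such that, for every $r$-coloring of its edges, there are copies of $S,T_1,\dots,T_m$ in $\Gamma$ in which every matched edge has the color of its partner.
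\end{lemma}

The condition on directions will always hold, for one of two reasons. If the ends of a matched edge have the same sort, we may match it in either direction. If all matched edges have the same partner and join two disjoint sets of cells, one set for each end, we put one set before the other.

\begin{proof}
We may assume that $S$ has $s\ge2$ cells $c_1<\dots<c_s$ and that some edge is matched. Start with the disjoint union of the tests. For every matched edge, attach a new copy of $S$ by identifying the partner, and the cells it meets, with the matched edge and the cells it meets. Call the result $\Phi$.

Let $F$ be the $s$-uniform hypergraph whose edges are the sets of cells of these copies of $S$. It is linear. By assumption, it can be ordered so that each edge is ordered like $S$. Apply Theorem~\ref{thm:RR} with $p\ge r^{|E(S)|}$ and $\ell\ge n^2$.

For every vertex $v$ of $R$ and every kind $\kappa$, take a cell $(v,\kappa)$. On every edge $v_1<\dots<v_s$ of $R$ place a copy of $S$, using for $c_a$ the cell over $v_a$ of the appropriate kind. Complete every member of $\mathcal S$ to a copy of $\Phi$, with new cells for those cells of $\Phi$ that are not vertices of $F$. Let $\Gamma$ be the union of these copies of $\Phi$. Given a coloring of $\Gamma$, color each edge of $R$ by the coloring of its copy of $S$. A monochromatic member of $\mathcal S$ yields the required copies.

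Over a forest of copies of $F$, the union of the copies of $\Phi$ can be built by adding one test or one copy of $S$ at a time. Each addition meets the previous ones in at most one cell, or in two cells joined by a matched edge that belongs to both sides. (To add a copy of $\Phi$, start at the cell or the copy of $S$ along which it is attached.) Any two members of $\mathcal S$ form a forest, so $\Gamma$ has at most one edge between any two cells.

Now mark at most $n$ cells of $\Gamma$. These cells and the edges between them are covered by at most $n^2$ copies of $\Phi$, so they lie over a forest. In the resulting tree of tests and copies of $S$, pass to a minimal subtree covering these cells and edges. In each remaining copy of $S$, keep only the marked cells and the cells shared with its neighbors in the subtree that lead to further marked cells. At most $2n$ cells are kept, so they embed into a frame.

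Glue these frames and the remaining tests along the same tree. No edge of stage greater than $1$ acquires a second owner, because matched edges of such a stage are slots. The result is a frame containing the marked configuration.
\end{proof}

\section{Proofs of Theorems}\label{sec:proofs}

Everything we prove for $(\bF,\bF')$ also holds with the two tuples exchanged. We use this through the following remark. Suppose that a quantity with values in a linearly ordered set does not decrease along a bijection between two finite sets, nor along some bijection back. Then both bijections preserve it. We refer to this as \emph{symmetry}.

\subsection{Proof of Theorems~\ref{thm:two} and~\ref{thm:gen}}\label{sec:proofA}

For a graph $G$ with a cycle, let $\psi(G)$ be the largest number of tight cycles through a core edge, with respect to $B(G)$. Choose $G_k\in\cF_k$ with $\beta(G_k)$ largest and, subject to this, $\psi(G_k)$ smallest. Choose $H_j\in\cF'_j$ in the same way.

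All cells are single vertices. We call edges of stages $2$, $3$ and $4$ \emph{soft}, \emph{insulated} and \emph{guarded}, respectively. A guarded edge may have label $k$ only if all members of $\cF_k$ are $2$-connected. There are three types of \emph{tests of label $k$}. Their own edges have label $k$, and all their other edges are slots with labels different from $k$.
\begin{itemize}
\item A \emph{forest test} is a copy of some $H_j$ with $\beta(H_j)\ge\beta(G_k)$. If equality holds, its slots form the set $M$ of Lemma~\ref{lem:sets}(a). Otherwise it has no slots. Either its own edges are free and its slots are free or soft, or its own edges are insulated and its slots are guarded.
\item A \emph{vertex test} is a copy of some $H_j$ with $\beta(H_j)=\beta(G_k)$ and $\psi(H_j)\le\psi(G_k)$. If $\psi(H_j)=\psi(G_k)$, its slots are the edges incident to the set $U$ of Lemma~\ref{lem:sets}(b). Otherwise it has no slots. Its own edges are soft. Its slots are insulated and have a common label.
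\item A \emph{plain test} is a member of some $\cF'_j$ that contains no member of $\cF_k$. All its edges are own and guarded.
\end{itemize}

\begin{claim}\label{cl:safeA}
If $\Gamma$ is a frame, then $\Gamma_k$ contains no member of $\cF_k$.
\end{claim}

\begin{proof}
Let $g$ be the girth of $G_k$ and let $B=B(G_k)$. The words light, core and tight refer to $G_k$.

A cycle in a forest test has at least two own edges, and a cycle in a vertex test has an even number of slots. So Lemma~\ref{lem:sum}(b) applies to the set of insulated edges whose label is not $k$, and gives:
\begin{equation}\label{eq:ins}
\text{no path of $\Gamma_k$ joins the ends of an insulated edge of another label.}
\end{equation}
It also applies to the set of all edges other than the soft edges of label $k$. Hence:
\begin{equation}\label{eq:soft}
\begin{gathered}
\text{if a path of $\Gamma_k$ joins the ends of an edge that is not a soft edge}\\
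\text{of label $k$, then it contains an edge that is not soft.}
\end{gathered}
\end{equation}

\emph{Guarded edges.} Let $C$ be a cycle of $\Gamma_k$ through a guarded edge $e$. A next piece for $C$ at $e$ cannot be a forest test. Indeed, the shadow of $C$ would contain an insulated own edge of another label, contrary to~\eqref{eq:ins}. So the next piece is the plain test that owns $e$. The same argument excludes excursions over the edges of this test, so $C$ lies in it.

If $\Gamma_k$ has guarded edges at all, the members of $\cF_k$ are $2$-connected. A copy of one of them that uses a guarded edge would then lie in a plain test of label $k$, which is impossible. It remains to consider the graph $\Delta$ formed by the edges of $\Gamma_k$ that are not guarded.

\emph{Short cycles.} Call the forest tests and vertex tests of label $k$ \emph{native}. They are light. Let $C$ be a cycle all of whose edges, except possibly one edge $e$, lie in $\Delta$. Suppose that a next piece $N$ for $C$ at $e$ is native or a forest test. We show by induction on $|C|$ that $|C|\ge g$, with equality only if $N$ is native and $C\subseteq N$.

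For native $N$ this follows by looking at the shadow. Otherwise the shadow contains an own edge $e'\ne e$ of $N$. Its label is not $k$, so $C$ contains an excursion $P$ over it. By~\eqref{eq:ins} the edge $e'$ is free, so a next piece for $P$ is a forest test. By induction, $|C|>|P|+1\ge g$.

Now let $C$ be a cycle of $\Delta$. If a next piece for $C$ is neither native nor a forest test, it is a vertex test of another label. Its slots form a forest, so $C$ contains an excursion $P$ over one of its own edges. This edge is soft, so a next piece for $P$ is a forest test, and again $|C|>g$.

Thus every cycle of $\Delta$ of length at most $g$ lies in a native test. By Lemma~\ref{lem:light}, $\Delta$ is light and every copy of $B$ in $\Delta$ lies in a native test. The own edges of a native forest test contain no copy of $B$. Consequently, every core edge of $\Delta$ is soft, is owned by a native vertex test, and is a core edge of that test.

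\emph{Tight cycles.} We first show that a path $P$ of $\Delta$ between the ends of a free edge $e$ of another label has at least two edges that are not soft. A next piece $N$ for $P$ is a forest test. If $N$ has label $k$, then none of its edges is a soft edge of label $k$. The shadow of $P+e$ has at least two edges besides $e$, and we apply~\eqref{eq:soft} to each of them. If $N$ has another label, the shadow has a free own edge other than $e$, and we apply induction to the excursion over it.

Let $N$ be a native vertex test. By~\eqref{eq:ins}, $\Delta$ has no excursion over a slot of $N$. For an excursion over an own edge of $N$, a next piece is a forest test of another label. The shadow there has two free own edges. By the previous paragraph, the excursion therefore has at least four edges that are not core edges.

So every tight cycle of $\Delta$ through a core edge $e$ is a tight cycle of the test $N$ that owns $e$, and it uses no slot of $N$. If $N$ has no slots, then $\psi(N)<\psi(G_k)$. Otherwise $\psi(N)=\psi(G_k)$, and by Lemma~\ref{lem:sets}(b) some tight cycle of $N$ through $e$ uses a slot. In both cases $e$ lies on fewer than $\psi(G_k)$ tight cycles of $\Delta$.

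Finally, suppose that $G\in\cF_k$ is contained in $\Delta$. Then $G$ is light. The choice of $G_k$ gives $\beta(G)=\beta(G_k)$ and $\psi(G)\ge\psi(G_k)$, a contradiction.
\end{proof}

Let $n$ be at least the order of every graph occurring in $\bF$. By Claim~\ref{cl:safeA}, the labels of an $n$-local configuration show that it is not Ramsey for $\bF$. So it has a good coloring.

Given a bijection $f$ from labels to colors, call an edge of label $k$ \emph{correct} if it has color $f(k)$.

\begin{claim}\label{cl:forceA}
We have $q=r$. For each $m\le4$ and all sufficiently large $n$, every $n$-local configuration $S$ has a good coloring and a bijection $f$ for which all edges of stage at most $m$ are correct. Moreover, $\beta(H_{f(k)})=\beta(G_k)$ for all $k$, and if $m\ge2$ then also $\psi(H_{f(k)})=\psi(G_k)$.
\end{claim}

\begin{proof}
\emph{Stage 1.} Add to $S$ disjoint free edges $\gamma_1,\dots,\gamma_q$ with labels $1,\dots,q$. Apply Lemma~\ref{lem:ramsey} with the following forest tests, in which all edges are free and matched.
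\begin{enumerate}
\item[(i)] Whenever $\beta(H_j)>\beta(G_k)$, take $H_j$ with all edges matched with $\gamma_k$.
\item[(ii)] Whenever $\beta(H_j)=\beta(G_k)$ and $\tau$ is a free edge of $S$ whose label is not $k$, take $H_j$ with its own edges matched with $\gamma_k$ and its slots matched with $\tau$.
\end{enumerate}
The resulting configuration has a good coloring. Restrict it to the copy of $S$ given by the lemma, and let $f(k)$ be the color of $\gamma_k$. By (i), $\beta(H_{f(k)})\le\beta(G_k)$. By (ii), if equality holds, then no free edge of another label has color $f(k)$.

Suppose that the multisets of codes $\beta(G_k)$ and $\beta(H_j)$ differ. Let $\beta^*$ be the least code with different multiplicities. Exchanging the tuples if necessary, we may assume that it occurs more often among the $G_k$.

Go through the codes $\beta\le\beta^*$ in increasing order. We claim that $f$ maps the labels of code $\beta$ injectively to colors of code $\beta$. Indeed, by induction all colors of smaller code are already taken by labels of the same code. By (ii) they cannot be used again, and (ii) also gives injectivity. For $\beta=\beta^*$ this is a contradiction.

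So the multisets agree and $q=r$. The same induction now shows that $f$ is a bijection preserving $\beta$. By (ii), a free edge of label $k$ avoids every color $f(k')$ with $k'\ne k$, so it is correct.

\emph{Stages $m=2,3,4$.} For every edge $\tau$ of $S$ of stage $m$ and every label $k'$ other than that of $\tau$, take all tests of label $k'$ that have slots, of the type in the table below. Match their slots with $\tau$.
\begin{center}
\begin{tabular}{c|l|l|l}
$m$ & slots & test & own edges\\ \hline
2 & soft & forest test & free\\
3 & insulated & vertex test & soft\\
4 & guarded & forest test & insulated
\end{tabular}
\end{center}
Apply Lemma~\ref{lem:ramsey}, and color the result according to the statement for $m-1$. Since $f$ preserves $\beta$, and also $\psi$ if $m\ge3$, one of the tests for $\tau$ and $k'$ is a copy of $H_{f(k')}$. Its own edges have color $f(k')$, and its slots have the color of $\tau$. The coloring is good, so $\tau$ does not have color $f(k')$. As this holds for every $k'$ other than the label of $\tau$, the edge $\tau$ is correct.

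For $m=2$, we first add to $S$ disjoint copies of all vertex tests without slots. Their edges are then correct, so no such test of label $k$ is a copy of $H_{f(k)}$. Hence $\psi(H_{f(k)})\ge\psi(G_k)$ for all $k$, and equality holds by symmetry.
\end{proof}

Apply Claim~\ref{cl:forceA} with $m=4$ to the disjoint union of all plain tests. Since $f$ preserves $\beta$, the graphs $G_k$ and $H_{f(k)}$ have the same girth, and each has the largest girth in its family.

Suppose that all members of $\cF_k$ are $2$-connected. Then every plain test of label $k$ has color $f(k)$, so it is not a member of $\cF'_{f(k)}$. In other words, every member of $\cF'_{f(k)}$ contains a member of $\cF_k$. This proves Theorem~\ref{thm:gen}.

Under the hypothesis of Theorem~\ref{thm:two}, we obtain bijections $f$ and $f'$ with
\begin{equation}\label{eq:final}
\Forb(\cF_k)\subseteq\Forb(\cF'_{f(k)})\subseteq\Forb(\cF_{f'(f(k))})\qquad\text{for all }k.
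\end{equation}
The permutation $f'\circ f$ has finite order, so all these inclusions are equalities. No member of a family contains another, and hence $\cF_k=\cF'_{f(k)}$.\qed

\subsection{Proof of Theorem~\ref{thm:tri}}

For a core edge $e$ of a graph $G$, let $v_G(e)$ be the sequence whose $\ell$th term is the number of cycles of length $\ell$ through $e$. Order such sequences lexicographically. Let $\varphi(G)$ be the largest $v_G(e)$ over the core edges with respect to $B(G)$. A \emph{unit} of $G$ is a block containing a core edge that attains $\varphi(G)$. Let $d(G)$ be the largest number of units in a connected union of units.

Choose $G_k\in\cF_k$ with $\beta$ largest, then $\varphi$ smallest, then $d$ smallest. Choose $H_j\in\cF'_j$ in the same way. Each $G_k$ is triangle-free by assumption. By Theorem~\ref{thm:gen}, $q=r$ and each $H_j$ is triangle-free as well. So the situation is again symmetric.

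We use the following kinds of cells.
\begin{itemize}
\item The single vertex.
\item A \emph{$k$-cell} is a connected union of fewer than $d(G_k)$ units of some $H_j$ with $\beta(H_j)=\beta(G_k)$ and $\varphi(H_j)=\varphi(G_k)$. Its edges have label $k$ and stage $3$.
\item A \emph{center of label $k$} is a member of some $\cF'_j$ that contains no member of $\cF_k$. Its edges have label $k$ and stage $4$. Its vertices are called \emph{ports}.
\end{itemize}
We only consider configurations that obey the following rules. Edges between cells have stage $1$ or $2$. The ends of a free edge have the same sort and are not ports. No edge joins two centers, and no edge leaving a center has the label of that center.

There are two types of tests of label $k$.
\begin{itemize}
\item A \emph{forest test} consists of a copy of some $H_j$ with $\beta(H_j)\ge\beta(G_k)$ whose vertices lie in distinct cells, together with these cells. If equality holds, its slots are all edges incident to the set $I$ of Lemma~\ref{lem:sets}(a), and they have a common label other than $k$. Otherwise there are no slots. The remaining edges of $H_j$ are own and free, have label $k$, and have all their ends of one sort.
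\item A \emph{block test} consists of a copy of some $H_j$ with $\beta(H_j)=\beta(G_k)$ and $\varphi(H_j)\le\varphi(G_k)$, together with the cells it meets. Each of these cells is a single vertex, a $k$-cell formed by units of $H_j$, or a cell of another label that meets $H_j$ in exactly one edge and its ends. Edges of the last type are the slots, and each block of $H_j$ contains at most one slot. The edges between cells are own and have label $k$ and stage $2$. If $\varphi(H_j)=\varphi(G_k)$, then every unit lies in a $k$-cell or contains a slot.
\end{itemize}
A block test has at most one edge between any two cells, because $H_j$ is triangle-free and no block has two slots. The blocks of its contraction are the images of those blocks of $H_j$ that are not contained in a cell.

\begin{claim}\label{cl:safeB}
If $\Gamma$ is a frame, then $\Gamma_k$ contains no member of $\cF_k$.
\end{claim}

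\begin{proof}
Let $g$ and $B$ belong to $G_k$, as before. The centers of label $k$ are components of $\Gamma_k$, and they contain no member of $\cF_k$. Let $\Delta$ be the rest of $\Gamma_k$. Let $\ol\Gamma_k$ consist of the edges of label $k$ in $\ol\Gamma$.

\emph{Cycles after contraction.} A cycle in a contracted forest test has at least two own edges and an even number of slots. In a contracted block test all edges have the same label. So, by Lemma~\ref{lem:sum}(b), no path of $\ol\Gamma_k$ joins the ends of an edge of another label. In particular, all chords and shadows of cycles of $\ol\Gamma_k$ have label $k$. We deduce:
\begin{equation}\label{eq:cyc}
\begin{gathered}
\text{every cycle of $\ol\Gamma_k$ lies in one block test of label $k$,}\\
\text{or consists of free edges whose ends all have the same sort.}
\end{gathered}
\end{equation}
This is clear for a cycle in a piece. Any other cycle has a chord, and by induction~\eqref{eq:cyc} holds for the two shorter cycles through this chord. If the chord is free, both are of the second type, with the same sort. Otherwise both lie in the block test that owns the chord.

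\emph{Free edges.} Let $C$ be a cycle of $\Delta$ with a free edge. Its edges between cells form a closed trail in $\ol\Gamma_k$. So the free edge lies on a cycle of this trail, which is of the second type in~\eqref{eq:cyc}. A cell has at most one vertex of any given sort, so the edges of that cycle also form a cycle in $\Gamma$. This cycle must be $C$.

Hence a block of $\Delta$ with a free edge consists of free edges of one sort, and we may regard it as a subgraph of $\ol\Gamma$. A cycle in such a block has a shadow in a forest test of label $k$. If its length is at most $g$, it therefore lies in this test. By Lemma~\ref{lem:light} the block is light. It contains no copy of $B$, because the own edges of a forest test of label $k$ contain none.

\emph{Edges in $k$-cells.} Suppose that a path of $\Delta$ leaves a $k$-cell $X$ and first returns to it at a different vertex. Then its first and last edges lie on a common cycle of $\ol\Gamma_k$. This cycle cannot consist of free edges of one sort. So the two edges lie in one block of a block test of label $k$. That block meets $X$ in two vertices, so $X$ contains its slot. This is impossible, as slots have other labels. Hence the blocks of a $k$-cell are blocks of $\Delta$. They are light.

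\emph{Edges of stage $2$.} Let $e$ be an edge of stage $2$ on a cycle of $\Delta$. By~\eqref{eq:cyc} it is owned by a block test. Let $L$ be the block of the corresponding copy of $H_j$ that contains $e$.

Consider a path of $\Delta$ that has its ends in $L$ and no inner vertex or edge in $L$. If its ends lay in different cells, then $\ol\Gamma_k$ would have a cycle with edges both inside and outside $L$, contrary to~\eqref{eq:cyc}. So the path is an excursion over the slot of $L$. Thus $L$ is convex in $\Delta\cup L$.

Every cycle of $\Delta$ through $e$ therefore lies in $L$ and avoids the slot, or it is longer than some cycle of $L$ through $e$ and the slot. In particular, such cycles of length at most $g$ lie in $L$. Also $v_\Delta(e)\le v_L(e)$. If $L$ has a slot, this inequality is strict. Indeed, let $\ell$ be the length of a shortest cycle of $L$ through $e$ and the slot. Then $v_\Delta(e)$ is at most $v_L(e)$ in every position before $\ell$, and is smaller in position $\ell$.

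By Lemma~\ref{lem:light}, the blocks of $\Delta$ formed by edges of stage $2$ are light, and each copy of $B$ in them lies in some $L$. So if $e$ is a core edge of $\Delta$, it is a core edge of $H_j$, and $v_L(e)\le\varphi(G_k)$. If equality holds, then $L$ is a unit and has a slot. In either case $v_\Delta(e)<\varphi(G_k)$.

\emph{Conclusion.} All blocks of $\Delta$ are light, so $\Delta$ is light. Every core edge $e$ of $\Delta$ satisfies $v_\Delta(e)\le\varphi(G_k)$, with equality only inside $k$-cells.

Suppose that $G\in\cF_k$ is contained in $\Delta$. The choice of $G_k$ gives first $\beta(G)=\beta(G_k)$, then $\varphi(G)=\varphi(G_k)$, and then $d(G)\ge d(G_k)$. A unit of $G$ contains an edge $e$ with $v_G(e)=v_\Delta(e)=\varphi(G_k)$. So it contains all cycles of $\Delta$ through $e$, and it is a whole block of a $k$-cell. Cells are disjoint, and therefore a connected union of units of $G$ lies in a single $k$-cell. This gives $d(G)<d(G_k)$, a contradiction.
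\end{proof}

As before, for large $n$ every $n$-local configuration has a good coloring.

\begin{claim}\label{cl:forceB}
For all sufficiently large $n$, every $n$-local configuration $S$ has a good coloring and a bijection $f$ for which all edges are correct.
\end{claim}

\begin{proof}
We again proceed by stages. At each stage we apply Lemma~\ref{lem:ramsey} and color the resulting configuration according to the previous stage.

\emph{Stage 1.} For each sort $b$ that is not a port, repeat Stage~1 of Claim~\ref{cl:forceA} with edges $\gamma_k$ and forest tests on vertices of sort $b$. All these tests are used in a single application of the lemma. We obtain bijections $f_b$ preserving $\beta$ such that every free edge of sort $b$ and label $k$ has color $f_b(k)$.

\emph{Stage 2.} For every label and every two sorts $b,b'$ that are not ports, add to $S$ a disjoint edge of stage $2$ with this label and with ends of sorts $b$ and $b'$. Also add all block tests of label $k$ with $\varphi(H_j)<\varphi(G_k)$ whose cells are single vertices.

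Let $\tau$ be an edge of $S$ of stage $2$ and label $k$, and let $y$ be an end of $\tau$ that is not a port. Such an end exists; call its sort $b$. For every $k'\ne k$ and every $j$ with $\beta(H_j)=\beta(G_{k'})$, take the forest test of label $k'$ on $H_j$. Match its slots with $\tau$, the ends outside $I$ playing the role of $y$. Its own edges have sort $b$ and color $f_b(k')$. So $\tau$ avoids the color $f_b(k')$ for all $k'\ne k$, and hence it has color $f_b(k)$.

We do this for every such $\tau$ and every such end $y$. The added edges show that all $f_b$ equal a single bijection $f$. The added block tests show that $\varphi(H_{f(k)})\ge\varphi(G_k)$, and equality holds by symmetry.

\smallskip
For the last two stages, root each $H_j$ at a vertex. The \emph{top} of a block is its vertex closest to the root. Every vertex other than the root is a non-top vertex of exactly one block. Each unit is $2$-connected, so it has an edge avoiding its top.

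\emph{Stage 3.} Let $\tau$ be an edge of $S$ of stage $3$, let $k'$ be another label, and let $H_j$ have the same $\beta$ and $\varphi$ as $G_{k'}$. In each unit of $H_j$ choose an edge avoiding the top. The chosen edges form a matching. Place each of them in a separate copy of the cell of $\tau$, in the position of $\tau$, and let all other vertices be single cells. This is a block test of label $k'$ whose own edges have stage $2$. Matching its slots with $\tau$ shows that $\tau$ avoids the color $f(k')$. So $\tau$ is correct.

At this stage we first add to $S$, for each $k$, every $H_j$ with the same $\beta$ and $\varphi$ as $G_k$ and with $d(H_j)<d(G_k)$. Such a graph is a block test of label $k$ without slots, whose $k$-cells are the components of the union of its units. Its edges are then correct, so $d(H_{f(k)})\ge d(G_k)$. Equality holds by symmetry.

\emph{Stage 4.} Let $\tau$ be an edge of a center of $S$, let $k'$ be another label, and let $H_j$ have the same $\beta$, $\varphi$ and $d$ as $G_{k'}$. In each component of the union of the units of $H_j$, choose a unit farthest from the root in the block tree. In this unit choose an edge avoiding the top.

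The ends of a chosen edge lie in no other unit, since such a unit would be farther from the root. Moreover, no edge joins two different chosen edges. Indeed, one end of such an edge is not the top of its block, so this block is the chosen unit containing that end. The other end would then lie in two units.

Place each chosen edge in a separate copy of the center of $\tau$, in the position of $\tau$. Each component of the union of the unchosen units has fewer than $d(G_{k'})$ units, and we make it a $k'$-cell. All other vertices are single cells. The result obeys our rules for configurations and is a block test of label $k'$. The edges of $H_j$ other than the slots have label $k'$ and stage $2$ or $3$, so they have color $f(k')$. Matching the slots with $\tau$ shows that $\tau$ avoids $f(k')$. So $\tau$ is correct.
\end{proof}

Apply Claim~\ref{cl:forceB} to the disjoint union of all centers. Every center of label $k$ has color $f(k)$, so it is not a member of $\cF'_{f(k)}$. Hence $\Forb(\cF_k)\subseteq\Forb(\cF'_{f(k)})$ for all $k$. Exchanging the tuples gives~\eqref{eq:final}, and as before $\cF_k=\cF'_{f(k)}$.\qed

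\section{Conclusions}\label{sec:concl}

The Ramsey class determines the number of colors for all tuples of connected graphs with cycles. It determines the tuple itself among $2$-connected graphs, and whenever the graphs are triangle-free. We expect the answer to Question~\ref{que:main} to be positive in general.

The two proofs stop at different points. In Section~\ref{sec:proofA} we control the blocks of each label, but not how they meet. In the proof of Theorem~\ref{thm:tri} we control entire components, but we need the last sentence of Lemma~\ref{lem:sets}(a). If a vertex of $I$ lies in a triangle, two slots form a path between the ends of an own edge, and~\eqref{eq:cyc} fails. A natural next case is the following. Is there a connected graph $G$ with a cycle for which $(G,K_3)$ and $(G,K_3\cdot K_2)$ are equivalent?

Our arguments use both inclusions between the two Ramsey classes. For highly connected graphs, a single inclusion is characterized in~\cite{GLRR,Liu}. We do not know such a characterization for $2$-connected graphs.

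\end{document}
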